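\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appxlem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\QEDA}{\hfill$\blacksquare$}

\title{Minimax Rates for Score Matching in\\ Infinite Dimensional Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

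\begin{document}
\maketitle

\begin{abstract}
We determine how fast a density in, or near, a kernel exponential family can be estimated in Fisher divergence. For regularized score matching, Sriperumbudur et al.\ (2017) proved the rate $n^{-(2\beta+1)/(2\beta+2)}$ under a source condition of order $\beta$, and asked for minimax rates that reflect the eigenvalue decay of the underlying operator. We show that the answer involves a third parameter. Suppose that the effective dimension is $O(\lambda^{-\gamma})$ and that the kernel and the base density have smoothness of order $m\ge2$. The minimax rate over such models is
\[
n^{-\frac{2\beta+1}{2\beta+1+\kappa}},\qquad \kappa=\gamma+\frac{1-\gamma}{m-1},
\]
for every $\beta>-\frac12$, where negative $\beta$ describes misspecified targets. Thus eigenvalue decay alone does not improve the earlier exponent, while decay together with $m>2$ always does. Score matching with spectral regularization attains the rate for $\beta>-\kappa/2$, and it can do so without knowledge of $\beta$. A convex modification attains it in the remaining range. The rate is exact for Mat\'ern kernels on $\R^d$. For a Gaussian kernel and base density, we show that the minimax rate is $(\log n)^{d+1}/n$.
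\end{abstract}

\section{Introduction}\label{sec:intro}

A base density $q_0$ on $\Omega\subseteq\R^d$ and a reproducing kernel Hilbert space (RKHS) $\cH$ with bounded kernel $k$ generate the exponential family
\[
\cP=\bigl\{p_f=e^{f-A(f)}q_0:f\in\cH\bigr\},\qquad A(f)=\log\int_\Omega e^fq_0\,dx
\]
(Canu and Smola, 2006; Fukumizu, 2009). We study the estimation of an unknown density $p_0$, from i.i.d.\ observations $X_1,\dots,X_n$, by a member of $\cP$. Likelihood methods have to evaluate $A(f)$ repeatedly. Score matching (Hyv\"arinen, 2005) avoids this by working with the Fisher divergence
\[
J(p_0\Vert p)=\frac12\int_\Omega|\nabla\log p_0-\nabla\log p|^2\,p_0\,dx .
\]

\subsection{Score Matching and Its Known Rates}

Sriperumbudur et al.\ (2017) showed that regularized score matching over $\cP$ amounts to solving a linear system. Their analysis rests on the operator $C$ on $\cH$ given by $\langle f,Cf\rangle=\int|\nabla f|^2p_0$. When $p_0=p_{f_0}$ with $f_0$ in the range of $C^\beta$, their main theorem gives the rate $n^{-\min\{2/3,\,(2\beta+1)/(2\beta+2)\}}$ in $J$, and regularizers of higher qualification remove the cap at $2/3$. They expected that better rates should follow from the decay of the eigenvalues of $C$, as they do in regression (Caponnetto and De Vito, 2007). They left this open, along with minimax lower bounds and adaptation to $\beta$ (see their Sections 4.2 and 7). Later analyses of kernel score estimators treat subsampling and vector-valued kernels, again with exponents determined by a source condition (Sutherland et al., 2018; Zhou et al., 2020; Yuan et al., 2026).

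Sharper results exist for particular smoothness classes. Wibisono et al.\ (2024) found the minimax rate, up to logarithms, for sub-Gaussian densities with Lipschitz score. On the torus, for densities in $W^{s,\infty}$ that are bounded below, Bonis et al.\ (2026) obtained $n^{-2(s-1)/(2s+d)}$ by score matching over vector fields with constrained derivatives. Dolera et al.\ (2026) obtained the same exponent for posterior contraction in exponential families on a cube. Closest to our method, Yakovlev et al.\ (2026) used weighted Gagliardo--Nirenberg inequalities to analyse score matching with neural networks when the data are corrupted by Gaussian noise. These results do not cover the estimator of Sriperumbudur et al.\ (2017), or abstract kernels.

The difficulty is that the empirical objective contains $\Delta f$, whereas the loss contains only $\nabla f$. The noise therefore involves one more derivative than $C$ controls, and the eigenvalues of $C$ do not say how much this derivative costs. Koehler et al.\ (2023) showed that the cost can be large in finite dimensional families.

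\subsection{Contributions}

Let $\gamma\in(0,1]$ be the exponent of the effective dimension, and let $m\ge2$ be the order of smoothness of the model. Both are properties of the known pair $(k,q_0)$ and are defined in Section~\ref{sec:well}. Throughout the paper,
\begin{equation}\label{eq:rate}
\kappa=\gamma+\frac{1-\gamma}{m-1},\qquad
\lambda_n=n^{-\frac1{2\beta+1+\kappa}},\qquad
\rho_n=\lambda_n^{2\beta+1}=\frac{\lambda_n^{-\kappa}}n=n^{-\frac{2\beta+1}{2\beta+1+\kappa}} .
\end{equation}

\noindent\emph{(i)} In the well-specified case, the estimators of Sriperumbudur et al.\ (2017) converge at the rate $\rho_n$ in $J$ (Theorem~\ref{thm:upper}). The exponent is strictly better than theirs whenever $m>2$ and $\gamma<1$. Their rates in RKHS norm and in Kullback--Leibler (KL) divergence improve as well. The main tool is an interpolation inequality for the noise (Proposition~\ref{pro:noise}). It requires a moment of the score, but no lower bound on the density and no regularity of $\partial\Omega$.

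\smallskip
\noindent\emph{(ii)} No estimator improves on $\rho_n$, for any $d$, $m$, $\gamma$ and $\beta$ (Theorem~\ref{thm:minimax}). At $m=2$ we have $\kappa=1$ for every $\gamma$, so eigenvalue decay alone does not improve the earlier exponent. A lower bound for individual kernels (Theorem~\ref{thm:lower}) gives exact rates for Mat\'ern and Gaussian kernels. For the Gaussian kernel with Gaussian $q_0$ and $\beta=0$, the earlier guarantee of $n^{-1/2}$ becomes $(\log n)^{d+1}/n$.

\smallskip
\noindent\emph{(iii)} The rate $\rho_n$ remains minimax in the whole misspecified range $-\frac12<\beta<0$ (Theorem~\ref{thm:mis}). For $\beta\le-\kappa/2$ it calls for $\lambda\le1/n$, where the usual comparison of $C$ with its empirical version is unavailable. We give a new convex estimator for this range.

\smallskip
\noindent\emph{(iv)} A data-driven choice of the regularization parameter attains $\rho_n$ for $\beta>-\kappa/2$, with no logarithmic loss (Theorem~\ref{thm:adapt}).

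\smallskip
Section~\ref{sec:notation} fixes the notation. All proofs are in Section~\ref{sec:proofs}, and three technical lemmas are in the appendix.

\section{Definitions \& Notation}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for Hilbert space and operator norms, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. Self-adjoint operators are ordered as quadratic forms. Let $k_x=k(x,\cdot)$, so that $\partial_if(x)=\langle f,\partial_ik_x\rangle$, and let $C_x=\sum_i\partial_ik_x\otimes\partial_ik_x$. For a density $p$, let $D_p:\cH\to L^2(p;\R^d)$ be the map $f\mapsto\nabla f$, and put
\[
C_p=D_p^*D_p=\int C_x\,p(x)\,dx,\qquad T_p=D_pD_p^* .
\]
We abbreviate $C=C_{p_0}$ and $C_q=C_{q_0}$, and we define $V$ by $\langle f,Vf\rangle=\operatorname{Var}_{q_0}(f)$. The eigenvalues of $C_q$ and $V$, in decreasing order, are $(\mu_j)$ and $(v_j)$. Put $f_\star=\log(p_0/q_0)$ and
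\[
\xi_x=\sum_{i=1}^d\bigl(\partial_i^2k_x+\partial_i\log q_0(x)\,\partial_ik_x\bigr),\qquad
\zeta_x=\sum_{i=1}^d\bigl(\partial_i^2k_x+\partial_i\log p_0(x)\,\partial_ik_x\bigr).
\]
The averages of $C_x$, $\xi_x$ and $\zeta_x$ over the sample are $\hat C$, $\hat\xi$ and $\hat\zeta$. With $X\sim p_0$, define
\[
\cN(\lambda)=\Tr\bigl(C(C+\lambda)^{-1}\bigr),\qquad \cV(\lambda)=\E\|(C+\lambda)^{-1/2}\zeta_X\|^2,
\]
and let $\|u\|_\lambda^2=\langle u,(C+\lambda)u\rangle$ and $\|u\|_{\lambda,n}^2=\langle u,(\hat C+\lambda)u\rangle$.

For $R>0$ and $\beta\ge0$, the \emph{source class} is
\[
\cP_\beta(R)=\bigl\{p_f:f=C_{p_f}^\beta w\text{ for some }w\in\cH\text{ with }\|w\|\le R\bigr\}.
\]
For $p_0$ in this class, $f_0$ denotes such an $f$. For $-\frac12<\beta<0$, the class $\cP_\beta(R)$ consists of the positive densities $p\in C^1(\Omega)$ for which $f=\log(p/q_0)$ satisfies
\begin{equation}\label{eq:misclass}
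\nabla f=T_p^{\beta+1/2}w\ \text{ with }\|w\|_{L^2(p)}\le R,\qquad \|f\|_\infty\le R,\qquad\|\nabla f\|_{L^{2m-2}(p)}\le R .
\end{equation}
The first condition is the one used by Sriperumbudur et al.\ (2017, Section 5), with the index shifted by $\frac12$. For $\beta\ge0$, bounds like the other two hold automatically under our assumptions.

The letter $c$ denotes positive constants that may change from line to line, and $\lesssim$ and $\asymp$ hide such constants. In the general upper bounds they depend only on $d$, $R$ and the constants in \textbf{(A)}--\textbf{(D)} below. In the lower bounds and the examples they may also depend on $\beta$ and on the model under discussion. They never depend on $n$, $\lambda$, $p_0$ or the confidence level $\delta\in(0,1)$.

\section{Minimax Rates: Well-specified Case}\label{sec:well}

Fix $m\ge2$, $\gamma\in(0,1]$ and $K\ge1$. The first three assumptions concern only the model $(k,q_0)$.
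\begin{itemize}
\item[\textbf{(A)}] $\Omega$ is open. The density $q_0$ is positive and $C^1$ on $\Omega$, and its extension by zero is continuous on $\R^d$. The map $x\mapsto k_x$ is $C^2$ from $\Omega$ to $\cH$, and each of $\|k_x\|^2$, $\sum_i\|\partial_ik_x\|^2$ and $\sum_i\|\partial_i^2k_x\|^2$ is at most $K$.
\item[\textbf{(B)}] \emph{(Smoothness)} We have $\int|\nabla\log q_0|^{2m-2}q_0\le K$. For each $i$ and each segment $\{x+te_i:0\le t\le h\}\subset\Omega$ with $h\le1$, there is an $\cH$-valued polynomial $P$ of degree at most $\lfloor m\rfloor$ such that
\[
\sup_{0\le t\le h}\|\partial_i^2k_{x+te_i}-P(t)\|\le Kh^{m-2}.
\]
\item[\textbf{(C)}] \emph{(Capacity)} $\Tr\bigl(C_q(C_q+\lambda)^{-1}\bigr)\le K\lambda^{-\gamma}$ for $0<\lambda\le1$.
\item[\textbf{(D)}] \emph{(Regularizer)} For some $\eta\ge\frac12$ and $c_g<\infty$, the functions $g_\lambda$ and $r_\lambda(t)=1-tg_\lambda(t)$ satisfy, for $0\le t\le K$ and $0<\lambda\le1$,
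\[
(t+\lambda)|g_\lambda(t)|\le c_g,\qquad (t+\lambda)^\eta|r_\lambda(t)|\le c_g\lambda^\eta .
\]
\end{itemize}
The score matching estimator is $f_{\lambda,n}=-g_\lambda(\hat C)\hat\xi$.

\begin{remark}
\emph{(i)} By Taylor's theorem, the kernel condition in \textbf{(B)} holds if $x\mapsto k_x$ is bounded in the H\"older norm of order $m$. For $m=2$ it follows from \textbf{(A)}, and \textbf{(B)} then asks only for a square integrable score.

\emph{(ii)} Assumption \textbf{(C)} always holds with $\gamma=1$. For $\gamma<1$ it holds, with a suitable $K$, if $\mu_j\lesssim j^{-1/\gamma}$.

\emph{(iii)} The choice $g_\lambda(t)=(t+\lambda)^{-1}$ has $\eta=1$ and gives the minimizer of the penalized empirical objective $\frac12\langle f,\hat Cf\rangle+\langle f,\hat\xi\rangle+\frac\lambda2\|f\|^2$. Iterated Tikhonov regularization and spectral cut-off allow arbitrarily large $\eta$ (Bauer et al., 2007).
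\end{remark}

\subsection{Rate of Convergence}

The following inequality, proved in Section~\ref{pf:noise}, measures the cost of the extra derivative.

\begin{proposition}[Noise bound]\label{pro:noise}
Suppose \textbf{\emph{(A)}}--\textbf{\emph{(C)}} hold and $p_0\in\cP_\beta(R)$ with $\beta>-\frac12$. Then $\E\zeta_X=0$. For every bounded operator $B$ from $\cH$ into a Hilbert space and every $h\in(0,1]$,
\begin{equation}\label{eq:interp}
\E\|B\zeta_X\|^2+\E\|B\xi_X\|^2\le c\bigl(h^{-2}\Tr(BCB^*)+h^{2m-4}\|B\|^2\bigr).
\end{equation}
In particular, $\cV(\lambda)\le c\lambda^{-\kappa}$ for $0<\lambda\le1$.
\end{proposition}

The next theorem, proved in Section~\ref{pf:upper}, shows that $\cV(\lambda)$ plays the part that the effective dimension plays in regression. Let $n\ge2$ and $\ul=20K(\log n)/n$.

\begin{theorem}[Rates for $f_{\lambda,n}$]\label{thm:upper}
Suppose \textbf{\emph{(A)}}--\textbf{\emph{(D)}} hold, $0\le\beta\le\eta-\frac12$ and $p_0\in\cP_\beta(R)$.

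\noindent(i) For each $\lambda\in[\ul,1]$, with probability at least $1-\delta-1/n$,
\[
2J(p_0\Vert p_{f_{\lambda,n}})+\lambda\|f_{\lambda,n}-f_0\|^2\le\frac c\delta\Bigl(\lambda^{2\beta+1}+\frac{1+\cV(\lambda)}n\Bigr).
\]
(ii) For $\lambda=\lambda_n$, uniformly over $\cP_\beta(R)$,
\[
J(p_0\Vert p_{f_{\lambda,n}})=O_{p_0}(\rho_n),\qquad
\|f_{\lambda,n}-f_0\|^2+KL(p_0\Vert p_{f_{\lambda,n}})=O_{p_0}\Bigl(n^{-\frac{2\beta}{2\beta+1+\kappa}}\Bigr).
\]
If $q_0$ satisfies a Poincar\'e inequality, then also $KL(p_0\Vert p_{f_{\lambda,n}})=O_{p_0}(\rho_n)$.
\end{theorem}

\begin{remark}
\emph{(i)} Setting $\kappa=1$ gives the exponents of Sriperumbudur et al.\ (2017, Sections 4.1 and 4.3). As $m\to\infty$, $\kappa$ decreases to $\gamma$ and we approach the regression rate (Caponnetto and De Vito, 2007; Blanchard and M\"ucke, 2018). For Tikhonov regularization the bound in $J$ saturates at $n^{-2/(2+\kappa)}$, in place of $n^{-2/3}$.

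\emph{(ii)} The idea of controlling the divergence term by interpolation appears in Yakovlev et al.\ (2026), for weights that are Gaussian convolutions. Inequality \eqref{eq:interp} holds for general weights and in trace form, which is what brings in the effective dimension.
\end{remark}

\subsection{Lower Bounds}

We say that $a_n$ is a \emph{lower bound} for a model if
\[
\inf_{\hat p}\ \sup_{p_0\in\cP_\beta(R)}\Prob\bigl(J(p_0\Vert\hat p)\ge c\,a_n\bigr)\ge\frac14 ,
\]
where the infimum runs over all estimators, including those that know $k$, $q_0$, $\beta$ and $R$. The results of this section allow negative $\beta$, for use in Section~\ref{sec:mis}. The first, proved in Section~\ref{pf:lower}, says that estimation is hard when $\cH$ contains many directions whose gradients are large compared with their variances.

\begin{theorem}[Lower bound for a given model]\label{thm:lower}
Suppose \textbf{\emph{(A)}} holds. Let $\beta>-\frac12$, $N\ge8$, $0<\mu\le1$ and $\omega,\Gamma\ge1$. Let $W\subset\cH$ be an $N$-dimensional subspace on which
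\begin{equation}\label{eq:W}
\mu\|f\|^2\le\Gamma\langle f,C_qf\rangle,\qquad\omega^2\langle f,Vf\rangle\le\Gamma\langle f,C_qf\rangle .
\end{equation}
If $\beta\ge0$, assume that $W$ lies in the span of the eigenvectors of $C_q$ with eigenvalues at least $\mu/\Gamma$. If $\beta<0$, assume that $W$ has a basis with $\langle\phi_i,C_q\phi_j\rangle=\delta_{ij}/N$ and $\sum_j(|\phi_j|+|\nabla\phi_j|)\le\Gamma$ on $\Omega$. Then
\[
a_n=\min\bigl\{\mu^{2\beta+1},\,N\omega^2/n\bigr\}
\]
is a lower bound, with $c$ depending only on $K$, $\Gamma$, $\beta$ and $R$. If $\beta>0$ and also $\langle f,C_qf\rangle\le\Gamma\mu\|f\|^2$ on $W$, then $a_n/\mu$ is a lower bound in the same sense for the loss $\|\hat f-f_0\|^2$.
\end{theorem}

\begin{corollary}\label{cor:eig}
Suppose \textbf{\emph{(A)}} holds, $\mu_j\gtrsim j^{-1/\gamma}$ and $v_j\lesssim j^{1-(1+\kappa)/\gamma}$. Then, for each $\beta\ge0$, $\rho_n$ is a lower bound for all large $n$.
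\end{corollary}

The next result, proved in Section~\ref{pf:minimax}, shows that $\rho_n$ is the minimax rate over the models that satisfy our assumptions.

\begin{theorem}[Optimality of $\rho_n$]\label{thm:minimax}
Let $d\ge1$, $m\ge2$, $\gamma\in(0,1]$, $\beta>-\frac12$ and $R>0$.

\noindent(i) There are constants $K$ and $c$ such that, for every large $n$, some kernel on $\R^d$ and some Gaussian $q_0$ satisfy \textbf{\emph{(A)}}--\textbf{\emph{(C)}} and have the lower bound $\rho_n$. If $\beta>0$, they also have the lower bound $\lambda_n^{2\beta}$ for $\|\hat f-f_0\|^2$.

\noindent(ii) If $\beta\ge0$, the same holds for a suitable $\Omega$ and $q_0$, with a kernel that satisfies $\partial_i^2k_x\equiv0$ for all $i$.

\noindent(iii) Suppose $m>2$ and $\gamma\le d/(d+2m-2)$. For every $q_0$ that meets the conditions on it in \textbf{\emph{(A)}} and \textbf{\emph{(B)}}, there is one kernel, independent of $n$ and $\beta$, that satisfies \textbf{\emph{(A)}}--\textbf{\emph{(C)}} for some $K$ and has the lower bound $\rho_n$ for all large $n$.
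\end{theorem}

\begin{remark}
\emph{(i)} In part (i) the score of $q_0$ has moments of all orders, and in part (ii) the kernel condition holds for all orders. So neither half of \textbf{(B)} can be weakened by strengthening the other.

\emph{(ii)} Take $\gamma$ small and $m$ close to $2$ in part (iii). For every $\epsilon>0$, this gives a fixed kernel, with eigenvalues decaying at an arbitrarily fast polynomial rate, for which no estimator converges as fast as $n^{-(2\beta+1)/(2\beta+2)-\epsilon}$.
\end{remark}

\subsection{Mat\'ern and Gaussian Kernels}

The claims in the following examples are proved in Section~\ref{pf:examples}.

\begin{example}[Mat\'ern kernel]\label{ex:matern}
Let $\Omega=\R^d$, and let $k$ have spectral density proportional to $(1+|z|^2)^{-s}$ with $s>2+d/2$, so that $\cH$ is the Sobolev space $H^s(\R^d)$. Let $q_0$ be positive and $C^1$, with
\[
\int|\nabla\log q_0|^{2s-d-2}q_0<\infty,\qquad\sum_{y\in\mathbb Z^d}\ \sup_{y+[0,1]^d}q_0^{d/(2s)}<\infty .
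\]
Every nondegenerate Gaussian density qualifies. Then \textbf{(A)}--\textbf{(C)} hold with $m=s-d/2$ and $\gamma=d/(2s-2)$, which give $\kappa=(d+2)/(2s-2)$. For every $\beta>-\frac12$, the minimax rate of this model is
\[
\rho_n=n^{-\frac{2(t-1)}{2t+d}},\qquad t=1+(2\beta+1)(s-1).
\]
In particular, the Tikhonov estimator attains the optimal rate $n^{-2(s-1)/(2s+d)}$ over $\{p_f:\|f\|\le R\}$.
\end{example}

\begin{example}[Gaussian kernel]\label{ex:gauss}
Let $k$ be a Gaussian kernel on $\R^d$ and let $q_0$ be the density of $N(0,\sigma^2I_d)$. Then $\cV(\lambda)\lesssim\log^{d+1}(2/\lambda)$. For every $\beta\ge0$ the minimax rate is $(\log n)^{d+1}/n$, and the Tikhonov estimator with $\lambda=\ul$ attains it.
\end{example}

\section{Minimax Rates: Misspecified Case}\label{sec:mis}

For $\beta<0$ the target need not belong to $\cP$. The estimator $f_{\lambda,n}$ can be analysed as before provided that $\lambda_n\ge\ul$, which holds for large $n$ exactly when $\beta>-\kappa/2$. A similar barrier is familiar in misspecified kernel regression, where it is lowered by an embedding assumption (Fischer and Steinwart, 2020). We instead change the estimator, using the fact that $q_0$ is known.

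Let $S=\lambda^{-(1-\gamma)/(2m-2)}$, and split $\frac12|v|^2=\Psi(v)+\Phi(v)$ with $\Phi(v)=\frac12(|v|-S)_+^2$. Both parts are convex, and $\Psi$ is the $S$-Lipschitz loss of Huber (1964). We average $\Psi$ over the data and $\Phi$ over $q_0$:
\begin{equation}\label{eq:huber}
\check J(f)=\frac1n\sum_{a=1}^n\Psi(\nabla f(X_a))+\int_\Omega\Phi(\nabla f)\,q_0\,dx+\langle f,\hat\xi\rangle+\frac\lambda2\|f\|^2 .
\end{equation}
This functional is continuous and strongly convex on $\cH$, so it has a unique minimizer $\check f_{\lambda,n}$. It does not involve $A(f)$. The following result is proved in Section~\ref{pf:mis}.

\begin{theorem}\label{thm:mis}
Suppose \textbf{\emph{(A)}}--\textbf{\emph{(D)}} hold, $p_0\in\cP_\beta(R)$ and $\lambda=\lambda_n$.

\noindent(i) If $-\kappa/2<\beta<0$ and $\lambda_n\ge\ul$, then $J(p_0\Vert p_{f_{\lambda,n}})\le c\rho_n/\delta$ with probability at least $1-\delta-1/n$.

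\noindent(ii) If $-\frac12<\beta\le-\kappa/2$, then $J(p_0\Vert p_{\check f_{\lambda,n}})\le c\rho_n/\delta^2$ with probability at least $1-\delta$.
\end{theorem}

Together with Theorems~\ref{thm:upper} and~\ref{thm:minimax}, this identifies $\rho_n$ as the minimax rate for every $\beta>-\frac12$.

\section{Choice of the Regularization Parameter}\label{sec:adapt}

The exponent $\kappa$ is determined by the model, but $\beta$ is unknown. We use the principle of Lepskii (1991), in a form close to those developed for kernel regression by M\"ucke (2018) and Blanchard et al.\ (2019). Let $\cG=\{2^{-j}:j\ge0\}\cap[\ul,1]$, and for $\tau>0$ put
\[
\hat\lambda=\max\Bigl\{\lambda\in\cG:\ \|f_{\lambda,n}-f_{\lambda',n}\|_{\lambda',n}^2\le\frac{\tau}{n\lambda'^{\kappa}}\ \text{ for all }\lambda'\in\cG\text{ with }\lambda'\le\lambda\Bigr\}.
\]
These norms are computable, since $\|u\|_{\lambda,n}^2=\frac1n\sum_a|\nabla u(X_a)|^2+\lambda\|u\|^2$. The next theorem is proved in Section~\ref{pf:adapt}.

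\begin{theorem}[Adaptation]\label{thm:adapt}
Suppose \textbf{\emph{(A)}}--\textbf{\emph{(D)}} hold. There is a constant $c_0$, independent of $\beta$, with the following property. If $\tau\ge c_0/\delta$, $-\kappa/2<\beta\le\eta-\frac12$, $p_0\in\cP_\beta(R)$ and $\lambda_n\ge2\ul$, then with probability at least $1-\delta-1/n$,
\[
J(p_0\Vert p_{f_{\hat\lambda,n}})\le c\tau\rho_n .
\]
If $\beta\ge0$, then on the same event $\|f_{\hat\lambda,n}-f_0\|^2\le c\tau\lambda_n^{2\beta}$.
\end{theorem}

The constant $c_0$ depends on $R$. If no bound on $R$ is available, one can let $\tau=\tau_n\to\infty$ arbitrarily slowly, at the price of the factor $\tau_n$.

\section{Summary \& Discussion}

The rate in Fisher divergence is governed by the source exponent $\beta$, the capacity exponent $\gamma$ and the smoothness $m$, and the last two enter only through $\kappa$. For models satisfying \textbf{(A)}--\textbf{(C)}, this settles the questions on eigenvalue decay, lower bounds and adaptation raised by Sriperumbudur et al.\ (2017).

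The results have limits. We assume that the derivatives of the kernel are bounded and that $q_0$ vanishes at $\partial\Omega$, and in the misspecified case we add the last two conditions in \eqref{eq:misclass}. The earlier, slower rates hold under weaker conditions of these kinds. Our lower bounds apply to the class of models, and to the individual models in Corollary~\ref{cor:eig}, Theorem~\ref{thm:minimax}(iii) and the examples. We do not claim that score matching is optimal for every kernel, or that the KL bounds are sharp. Adaptation for $\beta\le-\kappa/2$ remains open.

\section{Proofs}\label{sec:proofs}

Write $\nu=m-1$ and $s_0=\nabla\log p_0$, and let $p_0\in\cP_\beta(R)$. If $\beta\ge0$, then $\|f_0\|\le K^\beta R$, so $f_\star$ and $\nabla f_\star$ are bounded by \textbf{(A)}. Hence $p_0\asymp q_0$ for every $\beta$. It follows that the extension of $p_0$ by zero is continuous and that $C\asymp C_q$. By \textbf{(B)}, \textbf{(C)} and the min-max principle,
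\begin{equation}\label{eq:facts}
\E\bigl[|s_0|^{2\nu}+|\nabla\log q_0|^{2\nu}+|\nabla f_\star|^{2\nu}\bigr](X)\le c,\qquad\cN(\lambda)\le c\lambda^{-\gamma}\quad(0<\lambda\le1).
\end{equation}
We often use the scale $h_\lambda=\lambda^{(1-\gamma)/(2\nu)}\le1$, which satisfies
\begin{equation}\label{eq:h}
h_\lambda^{-2}\lambda^{-\gamma}=h_\lambda^{2\nu-2}\lambda^{-1}=\lambda^{-\kappa}.
\end{equation}

\subsection{Proof of Proposition~\ref{pro:noise}}\label{pf:noise}

Fix $f\in\cH$ and $i$. On almost every line parallel to $e_i$, the function $p_0\partial_if$ and its derivative $p_0(\partial_i^2f+s_{0,i}\partial_if)$ are integrable. Consider a component of the intersection of such a line with $\Omega$. The function $p_0\partial_if$ tends to zero at a finite endpoint because $p_0$ does. It tends to zero at an infinite endpoint because it has a limit there and is integrable. So its derivative integrates to zero, and $\E\langle f,\zeta_X\rangle=0$.

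For \eqref{eq:interp}, note that $\Tr(BCB^*)=\E\sum_i\|B\partial_ik_X\|^2$. Let $a$ be either $s_0$ or $\nabla\log q_0$. Distinguishing $|a|\le1/h$ from $|a|>1/h$ gives
\[
\Bigl\|B\sum_ia_i\partial_ik_x\Bigr\|^2\le|a|^2\sum_i\|B\partial_ik_x\|^2\le h^{-2}\sum_i\|B\partial_ik_x\|^2+K\|B\|^2h^{2\nu-2}|a|^{2\nu}.
\]
By \eqref{eq:facts}, and since $2\nu-2=2m-4$, the first-order terms obey the required bound.

It remains to bound $\E\|B\partial_i^2k_X\|^2$. Fix a line parallel to $e_i$. Let $p(t)$ be the restriction to it of $p_0$, extended by zero, and let $F(t)$ be the restriction of $B\partial_ik_x$. Cut the line into closed intervals $U$ of length $h$, and discard those on which $p\equiv0$.

Suppose first that $\min_Up\ge\frac12\max_Up$, so that $U\subset\Omega$. Put $\epsilon=Kh^{m-2}\|B\|$. Integrating the polynomial in \textbf{(B)} gives a polynomial $\Pi$ of degree at most $\lfloor m\rfloor+1$ with $\|F'-\Pi'\|\le\epsilon$ and $\|F-\Pi\|\le h\epsilon$ on $U$. Scalar polynomials of this degree satisfy $\int_U|\Pi'|^2\le ch^{-2}\int_U|\Pi|^2$, by scaling and the equivalence of norms in finite dimension. Summing over coordinates extends this to Hilbert space values. Therefore $\int_U\|F'\|^2\le c\int_U(h^{-2}\|F\|^2+\epsilon^2)$. As $p$ varies by a factor of at most two on $U$,
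\begin{equation}\label{eq:good}
\int_U\|F'\|^2p\le c\int_U\bigl(h^{-2}\|F\|^2+\epsilon^2\bigr)p .
\end{equation}

Suppose next that $\min_Up<\frac12\max_Up$. By continuity there is a subinterval $U'$ on which $p\ge\frac12\max_Up$, and whose endpoint values are $\max_Up$ and $\frac12\max_Up$. Then $U'\subset\Omega$ and $\log2\le\int_{U'}|s_0|$. By H\"older's inequality,
\[
(\log2)^{2\nu}\le h^{2\nu-1}\int_{U'}|s_0|^{2\nu}\le\frac{2h^{2\nu-1}}{\max_Up}\int_U|s_0|^{2\nu}p .
\]
Since $\|F'\|^2\le K\|B\|^2$, we obtain
\begin{equation}\label{eq:bad}
\int_U\|F'\|^2p\le K\|B\|^2h\max_Up\le c\|B\|^2h^{2\nu}\int_U|s_0|^{2\nu}p .
\end{equation}

Sum \eqref{eq:good} and \eqref{eq:bad} over the intervals, integrate over the parallel lines, and sum over $i$. With \eqref{eq:facts} and $h^{2\nu}\le h^{2m-4}$, this proves \eqref{eq:interp}. For the last claim, take $B=(C+\lambda)^{-1/2}$ and $h=h_\lambda$, and use \eqref{eq:h}.\QEDA

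\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

Let $Z(\lambda)=\|(C+\lambda)^{-1/2}\hat\zeta\|^2$, so that $\E Z(\lambda)=\cV(\lambda)/n$. Let $\cE$ be the event that $C+\lambda\le2(\hat C+\lambda)$ for all $\lambda\ge\ul$. By Lemma~\ref{lem:conc}, $\Prob(\cE)\ge1-1/n$. The following lemma will also serve for Theorems~\ref{thm:mis} and~\ref{thm:adapt}.

\begin{lemma}\label{lem:decomp}
Let $-\frac12<\beta\le\eta-\frac12$ and $0<\bar\lambda\le1$. If $\beta\ge0$, put $f^\circ=f_0$. If $\beta<0$, put $f^\circ=(C+\bar\lambda)^{-1}D_{p_0}^*\nabla f_\star$, which satisfies
\begin{equation}\label{eq:approx}
\|\nabla f^\circ-\nabla f_\star\|_{L^2(p_0)}^2+\bar\lambda\|f^\circ\|^2\le R^2\bar\lambda^{2\beta+1}.
\end{equation}
There is a random variable $Y\ge0$ with $\E Y\le c(\bar\lambda^{2\beta+1}+1/n)$ such that, on $\cE$ and for all $\lambda\in[\ul,\bar\lambda]$,
\[
\|f_{\lambda,n}-f^\circ\|_{\lambda,n}^2\le c\bigl(Z(\lambda)+\bar\lambda^{2\beta+1}+Y\bigr).
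\]
\end{lemma}

\begin{proof}
The left side of \eqref{eq:approx} equals $\bar\lambda\langle\nabla f_\star,(T_{p_0}+\bar\lambda)^{-1}\nabla f_\star\rangle_{L^2(p_0)}$. So \eqref{eq:approx} follows from \eqref{eq:misclass} and the inequality $\bar\lambda t^{2\beta+1}/(t+\bar\lambda)\le\bar\lambda^{2\beta+1}$, which holds for $-\frac12<\beta<0$.

Let $e=\nabla f^\circ-\nabla f_\star$, which vanishes if $\beta\ge0$. Put $\|e\|_n^2=\frac1n\sum_a|e(X_a)|^2$ and $Y=\|e\|_n^2+\|\hat C-C\|_{HS}^2$. Since $\E\|\hat C-C\|_{HS}^2\le K^2/n$, the bound on $\E Y$ holds. With $\hat e=\frac1n\sum_{a,i}e_i(X_a)\partial_ik_{X_a}$ we have $\hat\xi+\hat Cf^\circ=\hat\zeta+\hat e$, and hence
\[
f_{\lambda,n}-f^\circ=-g_\lambda(\hat C)(\hat\zeta+\hat e)-r_\lambda(\hat C)f^\circ .
\]
By Cauchy--Schwarz, $\langle\hat e,u\rangle\le\|e\|_n\|u\|_{\lambda,n}$ for all $u$, so $\|(\hat C+\lambda)^{-1/2}\hat e\|\le\|e\|_n$. On $\cE$, assumption \textbf{(D)} therefore gives
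\[
\|g_\lambda(\hat C)(\hat\zeta+\hat e)\|_{\lambda,n}\le c_g\bigl(\sqrt{2Z(\lambda)}+\|e\|_n\bigr).
\]

For the other term, \textbf{(D)} implies $\|(\hat C+\lambda)^br_\lambda(\hat C)\|\le c_g\lambda^b$ for $0\le b\le\eta$. There are three cases.

If $\beta<0$, then $\|r_\lambda(\hat C)f^\circ\|_{\lambda,n}\le c_g\sqrt\lambda\|f^\circ\|\le c\bar\lambda^{\beta+1/2}$ by \eqref{eq:approx}.

If $0\le\beta\le\frac12$, Lemma~\ref{lem:op}(i) shows that on $\cE$ we have $f_0=(\hat C+\lambda)^\beta w$ with $\|w\|\le\sqrt2R$. Hence $\|r_\lambda(\hat C)f_0\|_{\lambda,n}\le c\lambda^{\beta+1/2}$.

If $\beta>\frac12$, write $f_0=(C+\lambda)^\beta w$ with $\|w\|\le R$. The function $t\mapsto(t+\lambda)^\beta$ has Lipschitz constant at most $c\lambda^{-1/2}$ on $[0,K]$. By Lemma~\ref{lem:op}(ii),
\[
\|r_\lambda(\hat C)f_0\|_{\lambda,n}\le c\lambda^{\beta+1/2}+c\sqrt\lambda\,\|(C+\lambda)^\beta-(\hat C+\lambda)^\beta\|\le c\lambda^{\beta+1/2}+c\|\hat C-C\|_{HS}.\qedhere
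\]
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:upper}.} The left side in (i) equals $\|f_{\lambda,n}-f_0\|_\lambda^2$, which on $\cE$ is at most $2\|f_{\lambda,n}-f_0\|_{\lambda,n}^2$. Apply Lemma~\ref{lem:decomp} with $\bar\lambda=\lambda$, and Markov's inequality to $Z(\lambda)+Y$.

For (ii), note that $\lambda_n\ge\ul$ for large $n$. The bounds on $J$ and on the norm follow from (i) and Proposition~\ref{pro:noise}. They show that $\|f_{\lambda,n}\|_\infty=O_{p_0}(1)$. By Lemma~\ref{lem:pert}, the KL divergence is then at most $O_{p_0}(1)\,\|V^{1/2}(f_{\lambda,n}-f_0)\|^2$. Finally, $\|V\|\le K$, and a Poincar\'e inequality gives $V\lesssim C_q\asymp C$.\QEDA

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:eig}}\label{pf:lower}

Write $|f|_q=\|C_q^{1/2}f\|$ and $\sigma(f)=\|V^{1/2}f\|$. Both are at most $\sqrt K\|f\|$. Take a basis of $W$ with $\langle\phi_i,C_q\phi_j\rangle=\delta_{ij}/N$, using the given one if $\beta<0$. Put $\epsilon=\alpha\sqrt{a_n}$, where $\alpha>0$ is a small constant. The constants $c$ below do not depend on $\alpha$.

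By the Varshamov--Gilbert bound (Tsybakov, 2009, Lemma 2.9), there is a set $\Theta\subset\{0,1\}^N$, consisting of $0$ and $M\ge2^{N/8}$ other points, with pairwise Hamming distances at least $N/8$. Let $u_\theta=\epsilon\sum_j\theta_j\phi_j$. For distinct $\theta,\theta'\in\Theta$,
\[
|u_\theta|_q\le\epsilon,\qquad|u_\theta-u_{\theta'}|_q\ge\epsilon/\sqrt8,\qquad\sigma(u_\theta)\le c\epsilon/\omega,\qquad\|u_\theta\|\le c\epsilon/\sqrt\mu .
\]
We construct $f_\theta\in\cH$, equal to zero for $\theta=0$, such that
\begin{equation}\label{eq:hyp}
p_{f_\theta}\in\cP_\beta(R),\qquad\|f_\theta\|_\infty\le c\alpha,\qquad\sigma(f_\theta)\le c\epsilon/\omega,\qquad\|f_\theta-u_\theta\|\le c\alpha\epsilon .
\end{equation}
For small $\alpha$, the second property implies $\frac12q_0\le p_{f_\theta}\le2q_0$.

\emph{Case $\beta<0$.} Take $f_\theta=u_\theta$, and write $u=u_\theta$ and $p=p_u$. We have $\|u\|_\infty+\|\nabla u\|_\infty\le c\alpha$, which gives the last two conditions in \eqref{eq:misclass}. The polar decomposition of $D_p$ gives $\nabla u=T_p^{\beta+1/2}w$ with $\|w\|_{L^2(p)}\le\|C_p^{-\beta}u\|$. Since $0<-\beta<\frac12$, H\"older's inequality for the spectral measure yields
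\[
\|C_p^{-\beta}u\|\le\|C_p^{1/2}u\|^{-2\beta}\|u\|^{1+2\beta}\le c\epsilon\mu^{-\beta-1/2}\le c\alpha\le R .
\]

For $\beta\ge0$, the assumption on $W$ gives $u_\theta=C_q^\beta w_\theta$ with $\|w_\theta\|\le c\epsilon\mu^{-\beta-1/2}\le c\alpha$. However, the source condition refers to $C_{p_f}$ and not to $C_q$.

\emph{Case $0\le\beta\le\frac12$.} Take $f_\theta=u_\theta$, so that $\|f_\theta\|_\infty\le c\alpha$. Then $C_q\le2C_{p_{f_\theta}}$, and Lemma~\ref{lem:op}(i) gives $p_{f_\theta}\in\cP_\beta(R)$.

\emph{Case $\beta>\frac12$.} By Lemma~\ref{lem:pert}, for small $\alpha$ the map $f\mapsto C_{p_f}^\beta w_\theta$ is a contraction of the closed unit ball of $\cH$ into itself. Let $f_\theta$ be its fixed point. Then $p_{f_\theta}\in\cP_\beta(R)$ and $\|f_\theta\|\le c\alpha$. The map sends $0$ to $u_\theta$, so the same lemma gives
\[
\|f_\theta-u_\theta\|\le c\alpha\,\sigma(f_\theta),\qquad\sigma(f_\theta)\le\sigma(u_\theta)+c\alpha\,\sigma(f_\theta).
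\]
Hence $\sigma(f_\theta)\le2\sigma(u_\theta)$, and \eqref{eq:hyp} follows because $\omega\ge1$.

For small $\alpha$, \eqref{eq:hyp} and Lemma~\ref{lem:pert} imply
\[
|f_\theta-f_{\theta'}|_q\ge\frac\epsilon4,\qquad n\,KL(p_{f_\theta}\Vert q_0)\le\frac{cn\epsilon^2}{\omega^2}\le c\alpha^2N\le\frac{\log M}{16}.
\]
We apply Theorem 2.5 of Tsybakov (2009). It states that if $M+1\ge3$ hypotheses are $2\varsigma$-separated, and their average KL divergence from the first is at most $b\log M$ with $b<\frac18$, then every estimator errs by at least $\varsigma$, under some hypothesis, with probability at least
\[
\frac{\sqrt M}{1+\sqrt M}\Bigl(1-2b-\sqrt{2b/\log M}\Bigr).
\]
For $b=\frac1{16}$ this exceeds $\frac14$. We use the distance of $L^2(q_0;\R^d)$ between gradients, together with
\[
J(p_{f_\theta}\Vert\hat p)\ge\tfrac14\|\nabla f_\theta-\nabla\log(\hat p/q_0)\|_{L^2(q_0)}^2 .
\]
This proves the first claim. Under the additional assumption, $\|u_\theta-u_{\theta'}\|\ge\epsilon/\sqrt{8\Gamma\mu}$. By \eqref{eq:hyp}, the $f_\theta$ are separated by at least half of this amount, and the second claim follows in the same way.

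For the corollary, let $N=\lceil\lambda_n^{-\gamma}\rceil$. The span of the first $2N$ eigenvectors of $C_q$ contains an $N$-dimensional subspace $W$ orthogonal to the first $N$ eigenvectors of $V$. On $W$,
\[
\langle f,Vf\rangle\le v_{N+1}\|f\|^2\le\frac{v_{N+1}}{\mu_{2N}}\langle f,C_qf\rangle .
\]
So the theorem applies with $\mu=N^{-1/\gamma}$ and $\omega^2=N^{\kappa/\gamma-1}$, and it gives $a_n\asymp\rho_n$.\QEDA

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{pf:minimax}

We first describe a system of bumps. Fix a nonzero $b\in C_c^\infty((0,1)^d)$, and let $Q\subset\Omega$ be a cube of side $L$ on which $q_0\asymp L^{-d}$. Let $\omega\ge1$ and $1\le N\le\lfloor L\omega\rfloor^d$. Place $\lfloor L\omega\rfloor^d$ disjoint cubes $y+(0,1/\omega)^d$ in $Q$, and form $N$ disjoint groups of $\lfloor\lfloor L\omega\rfloor^d/N\rfloor$ cubes each. Let $b_j$ be the sum of $b(\omega(\cdot-y))$ over the $j$th group. The $b_j$ have disjoint supports, and
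\begin{equation}\label{eq:bumps}
\int b_j^2q_0\asymp\frac1N,\qquad\int|\nabla b_j|^2q_0\asymp\frac{\omega^2}N,\qquad\|\partial^\alpha b_j\|_\infty\lesssim\omega^{|\alpha|}.
\end{equation}
Their span therefore satisfies the second inequality in \eqref{eq:W}. Suitable multiples $\phi_j\asymp b_j/\omega$ form a basis of the kind that Theorem~\ref{thm:lower} requires for $\beta<0$.

Let $\varphi=\omega^{-m}(b_1,\dots,b_N)$. Its derivatives of order $j$ have norm $\lesssim\omega^{j-m}$. On a segment of length $h$, approximate $\partial_i^2\varphi$ by its Taylor polynomial of degree $\lfloor m\rfloor$ if $\omega h\le1$, and by zero otherwise. The error is at most
\begin{equation}\label{eq:taylor}
c\,\omega^{2-m}\min\{1,\omega h\}^{\lfloor m\rfloor+1}\le ch^{m-2}.
\end{equation}

(i) Put $\mu=\lambda_n$, $N=\lceil\mu^{-\gamma}\rceil$ and $\omega=1/h_\mu$. Then $\omega^{2-2m}/N\asymp\mu$ and $N\omega^2\asymp\mu^{-\kappa}$. Let $L=N$, let $q_0$ be the density of $N(0,L^2I_d)$, let $Q=[0,L]^d$, and take $k(x,y)=\varphi(x)\cdot\varphi(y)$. By \eqref{eq:taylor}, assumptions \textbf{(A)} and \textbf{(B)} hold with $K$ independent of $n$. The functions $\omega^{-m}b_j$ form an orthonormal basis of $\cH$, in which $C_q$ is diagonal with entries $\asymp\mu$. Hence
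\[
\Tr\bigl(C_q(C_q+\lambda)^{-1}\bigr)\lesssim N\min\{1,\mu/\lambda\}\lesssim\lambda^{-\gamma},
\]
which is \textbf{(C)}. Theorem~\ref{thm:lower} with $W=\cH$ gives both claims.

(ii) Keep $\mu$, $N$ and $\omega$. Let $\Omega$ be the union of the open unit ball and $N$ open balls $\Omega_j$ with radius $1/\omega$ and centres $y_j$, all with disjoint closures. Let $\pi$ be the density proportional to $\exp(-1/(1-|x|^2))$ on the unit ball. Its score has moments of all orders. Put $a=\frac12\omega^{2-2m}$ and
\[
q_0(x)=(1-a)\pi(x)+\frac aN\sum_{j=1}^N\omega^d\pi(\omega(x-y_j)).
\]
Then $\int|\nabla\log q_0|^{2m-2}q_0\lesssim1+a\omega^{2m-2}\lesssim1$. Let $\cH$ have as an orthonormal basis the $N$ functions $(x-y_j)_1\mathbf 1_{\Omega_j}(x)$. Then $\partial_i^2k_x=0$ on $\Omega$, and $C_q$ is $a/N\asymp\mu$ times the identity. Also $\langle f,Vf\rangle\le\int f^2q_0\le\omega^{-2}\langle f,C_qf\rangle$. We conclude as in (i).

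(iii) Fix a closed cube $Q\subset\Omega$ of side $L\le1$. Put $a=2\nu\gamma/(1-\gamma)$; the condition on $\gamma$ says that $a\le d$. For $l\ge1$, let $\varphi_l$ be the map above with $\omega_l=2^l/L$ and $N_l=\lfloor2^{al}\rfloor$. Then
\[
\mu^{(l)}:=\omega_l^{2-2m}/N_l\asymp N_l^{-1/\gamma},\qquad\omega_l^2\asymp N_l^{\kappa/\gamma-1}.
\]
Take $k(x,y)=\sum_l\varphi_l(x)\cdot\varphi_l(y)$. Since $m>2$, the feature map $(\varphi_l)_{l\ge1}$ is $C^2$ with bounded derivatives. Since $0<m-2<\lfloor m\rfloor+1$, the sum over $l$ of the left side of \eqref{eq:taylor} is $O(h^{m-2})$. Identify $\cH$ with the closed span of the feature vectors in $\ell^2$, and project the polynomials onto it. This proves \textbf{(A)} and \textbf{(B)}.

The space $\cH$ consists of the functions $f=\sum_l\theta_l\cdot\varphi_l$, and $\|f\|$ is the least $\ell^2$ norm of a representing sequence $\theta$. On the span $W_l$ of the coordinates of $\varphi_l$, \eqref{eq:bumps} gives $\langle f,C_qf\rangle\gtrsim\mu^{(l)}\|f\|^2$. Hence $\mu_j\gtrsim j^{-1/\gamma}$.

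The minimal sequence depends linearly on $f$. Requiring its first $l$ blocks to vanish therefore defines a subspace of codimension $\lesssim N_l$. On this subspace, \eqref{eq:bumps} and the triangle inequality over the remaining levels give
\[
\langle f,C_qf\rangle\lesssim\mu^{(l)}\|f\|^2,\qquad\langle f,Vf\rangle\lesssim\mu^{(l)}\omega_l^{-2}\|f\|^2 .
\]
Hence $\mu_j\lesssim j^{-1/\gamma}$, which gives \textbf{(C)}, and $v_j\lesssim j^{1-(1+\kappa)/\gamma}$. For $\beta\ge0$, apply Corollary~\ref{cor:eig}. For $\beta<0$, apply Theorem~\ref{thm:lower} to $W_l$, with $l$ chosen so that $\mu^{(l)}\asymp\lambda_n$.\QEDA

\subsection{Proofs for Examples~\ref{ex:matern} and~\ref{ex:gauss}}\label{pf:examples}

In both examples, $k_x\mapsto e^{\mathrm iz\cdot x}$ embeds $\cH$ isometrically into $L^2(\Lambda)$, where $\Lambda$ is the spectral measure of $k$.

\emph{Mat\'ern kernel.} Since $\int|z|^4d\Lambda<\infty$, assumption \textbf{(A)} holds. The image of $\partial_i^2k_{x+te_i}$ is $-z_i^2e^{\mathrm iz\cdot x}e^{\mathrm itz_i}$. Replace $e^{\mathrm itz_i}$ by its Taylor polynomial of degree $\lfloor m\rfloor$ for $|z|\le1/h$, and by zero elsewhere, and then project onto the image of $\cH$. As $2s=2m+d$, the squared error is at most
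\[
c\int|z|^4\min\{1,h|z|\}^{2\lfloor m\rfloor+2}(1+|z|^2)^{-s}dz\lesssim h^{2m-4}.
\]
This gives \textbf{(B)}.

Next we bound the eigenvalues. Let $Q_y=y+[0,1]^d$, $a_y=\sup_{Q_y}q_0$ and $r\in\{s-1,s\}$. For each $j\ge0$, the space $H^r(Q_y)$ has a subspace of codimension at most $j$ on which $\|u\|_{L^2(Q_y)}^2\le c(1+j)^{-2r/d}\|u\|_{H^r(Q_y)}^2$ (Birman and Solomyak, 1967). Given $\epsilon>0$, use this with $j=\lfloor(a_y/\epsilon)^{d/(2r)}\rfloor$ on each cube. Since $\sum_y\|u\|_{H^r(Q_y)}^2\lesssim\|u\|_{H^r(\R^d)}^2$, we obtain $\int u^2q_0\lesssim\epsilon\|u\|_{H^r(\R^d)}^2$ on a subspace of codimension at most
\[
\epsilon^{-d/(2r)}\sum_ya_y^{d/(2r)}\lesssim\epsilon^{-d/(2r)}.
\]
Applying this to $f$ with $r=s$, and to each $\partial_if$ with $r=s-1$, gives
\[
v_j\lesssim j^{-2s/d}=j^{1-(1+\kappa)/\gamma},\qquad\mu_j\lesssim j^{-(2s-2)/d}=j^{-1/\gamma}.
\]
In particular, \textbf{(C)} holds.

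Finally, take the bumps \eqref{eq:bumps} in the unit cube, with integer $\omega$ and $N=\omega^d$. We have $\|\sum_j\theta_jb_j\|_{H^s}^2\lesssim\omega^{2s-d}|\theta|^2$, directly for integer $s$ and by interpolation otherwise. Their span therefore satisfies \eqref{eq:W} with $\mu=\omega^{2-2s}$, and so $\mu_j\gtrsim j^{-1/\gamma}$. The lower bound follows from Corollary~\ref{cor:eig} if $\beta\ge0$, and from Theorem~\ref{thm:lower} with $\mu\asymp\lambda_n$ if $\beta<0$. The upper bound is given by Theorems~\ref{thm:upper} and~\ref{thm:mis}.

\emph{Gaussian kernel.} Assumptions \textbf{(A)}--\textbf{(C)} hold with $m=2$ and $\gamma=1$. Let $(H_\alpha)_{\alpha\in\mathbb N_0^d}$ be the orthonormal Hermite polynomials of $L^2(q_0)$, and put $\psi_\alpha=\int k_xH_\alpha(x)q_0(x)\,dx$. The function $x\mapsto\langle f,\xi_x\rangle$ is the Ornstein--Uhlenbeck operator applied to $f$, and this operator has eigenvalue $-|\alpha|/\sigma^2$ on $H_\alpha$. Therefore
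\[
V=\sum_{\alpha\ne0}\psi_\alpha\otimes\psi_\alpha,\qquad C_q=\sum_\alpha\frac{|\alpha|}{\sigma^2}\psi_\alpha\otimes\psi_\alpha,\qquad\int\xi_x\otimes\xi_x\,q_0\,dx=\sum_\alpha\frac{|\alpha|^2}{\sigma^4}\psi_\alpha\otimes\psi_\alpha .
\]
The image of $\psi_\alpha$ in $L^2(\Lambda)$ is $(\mathrm i\sigma z)^\alpha e^{-\sigma^2|z|^2/2}/\sqrt{\alpha!}$. Since $\Lambda$ is Gaussian, there is $\varrho>1$ with
\[
\sum_\alpha\varrho^{|\alpha|}\|\psi_\alpha\|^2=\int e^{(\varrho-1)\sigma^2|z|^2}d\Lambda<\infty .
\]
For $B=(C_q+\lambda)^{-1/2}$ and $\alpha\ne0$, we have $\|B\psi_\alpha\|^2\le\min\{\sigma^2/|\alpha|,\|\psi_\alpha\|^2/\lambda\}$. Now $\zeta_x=\xi_x+C_xf_0$, the gradient $\nabla f_0$ is bounded, and $p_0\asymp q_0$. Hence, for every $M\ge1$,
\[
\cV(\lambda)\lesssim\sum_\alpha|\alpha|^2\|B\psi_\alpha\|^2\lesssim M^{d+1}+\lambda^{-1}\sup_{j>M}j^2\varrho^{-j}.
\]
Taking $M$ to be a large multiple of $\log(2/\lambda)$ proves the bound on $\cV$. Since $\cP_\beta(R)\subset\cP_0(K^\beta R)$, Theorem~\ref{thm:upper}(i) with $\beta=0$ and $\lambda=\ul$ gives the upper bound.

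The operator $\int k_x\otimes k_x\,q_0\,dx$ has eigenvalues $a_1a_2^{|\alpha|}$, $\alpha\in\mathbb N_0^d$, for some $a_1>0$ and $a_2\in(0,1)$ (Rasmussen and Williams, 2006, Section 4.3.1). It differs from $V$ by an operator of rank one, and $C_q\ge\sigma^{-2}V$. So $\mu_{2N}\ge e^{-cM}$ for $N=\binom{M+d}d$ and integer $M\ge1$. In the span of the first $2N$ eigenvectors of $C_q$, choose an $N$-dimensional subspace $W$ orthogonal to all $\psi_\alpha$ with $|\alpha|\le M$. On $W$ we have $\langle f,C_qf\rangle\ge\sigma^{-2}M\langle f,Vf\rangle$. Theorem~\ref{thm:lower} gives the lower bound $\min\{e^{-cM(2\beta+1)},M^{d+1}/n\}$. Take $M$ to be the integer part of a small multiple of $\log n$.\QEDA

\subsection{Proof of Theorem~\ref{thm:mis}}\label{pf:mis}

Let $f^\circ$ be as in Lemma~\ref{lem:decomp} with $\bar\lambda=\lambda=\lambda_n$. By \eqref{eq:approx}, every $f\in\cH$ satisfies
\begin{equation}\label{eq:Jbound}
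J(p_0\Vert p_f)\le\|f-f^\circ\|_\lambda^2+R^2\rho_n .
\end{equation}

(i) Combine \eqref{eq:Jbound} with Lemma~\ref{lem:decomp}, Proposition~\ref{pro:noise} and Markov's inequality, as in Section~\ref{pf:upper}.

(ii) Put $\bar J(f)=\E\check J(f)$ and $G_x=\Psi+\frac{q_0(x)}{p_0(x)}\Phi$. Since $\E\zeta_X=0$, we have $\E\langle f,\xi_X\rangle=-\int\nabla f\cdot\nabla f_\star\,p_0$. Hence
\[
\bar J(f)=\int\bigl[G_x(\nabla f(x))-\nabla f(x)\cdot\nabla f_\star(x)\bigr]p_0(x)\,dx+\frac\lambda2\|f\|^2 .
\]
Let $\Gamma=e^R$, so that $\Gamma^{-1}\le q_0/p_0\le\Gamma$. The functions $G_x(v)-|v|^2/(2\Gamma)$ and $\Gamma|v|^2/2-G_x(v)$ are nonnegative combinations of $\Psi$ and $\Phi$, so they are convex. Moreover, $|\nabla G_x(v)-v|\le\Gamma(|v|-S)_+$.

Put $e_f=\|\nabla f-\nabla f_\star\|_{L^2(p_0)}$ and $t=\|(|\nabla f_\star|-S)_+\|_{L^2(p_0)}$. Expand $G_x$ about $\nabla f_\star(x)$ and use Young's inequality on the linear term. This gives a constant $J_\star$, independent of $f$, such that
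\begin{equation}\label{eq:sandwich}
\frac{e_f^2}{4\Gamma}-\Gamma^3t^2\le\bar J(f)-J_\star-\frac\lambda2\|f\|^2\le\Gamma e_f^2+\Gamma t^2 .
\end{equation}
Since $S=1/h_\lambda$, \eqref{eq:facts} and \eqref{eq:h} give $t^2\le cS^{2-2\nu}=c\lambda^{1-\kappa}$. This is at most $c\rho_n$, because $\beta\le-\kappa/2$. From \eqref{eq:sandwich} and \eqref{eq:approx} we deduce
\begin{equation}\label{eq:curv}
\bar J(f^\circ+u)-\bar J(f^\circ)\ge c_1\|u\|_\lambda^2-c_2\rho_n\qquad(u\in\cH).
\end{equation}

For $\epsilon>0$, let
\[
\Xi=\sup_{\|u\|_\lambda\le\epsilon}\bigl[(\bar J-\check J)(f^\circ+u)-(\bar J-\check J)(f^\circ)\bigr]\ge0 .
\]
Only the first and third terms of \eqref{eq:huber} are random. Put $B=(C+\lambda)^{-1/2}$. By \eqref{eq:interp}, the third term contributes at most $\epsilon\,\E\|B(\hat\xi-\E\hat\xi)\|\le c\epsilon\sqrt{\lambda^{-\kappa}/n}$ to $\E\Xi$.

For the first term we use symmetrization and the vector contraction inequality of Maurer (2016). It states that, for $S$-Lipschitz functions $\Psi_a:\R^d\to\R$, vectors $z_a(u)\in\R^d$ and independent random signs,
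\[
\E\sup_u\sum_a\varepsilon_a\Psi_a(z_a(u))\le\sqrt2S\,\E\sup_u\sum_{a,i}\varepsilon_{ai}z_{a,i}(u).
\]
We take $z_a(u)=\nabla u(X_a)$ and $\Psi_a(z)=\Psi(\nabla f^\circ(X_a)+z)-\Psi(\nabla f^\circ(X_a))$. The first term then contributes at most
\[
\frac{2\sqrt2S\epsilon}n\,\E\Bigl\|\sum_{a,i}\varepsilon_{ai}B\partial_ik_{X_a}\Bigr\|\le2\sqrt2S\epsilon\sqrt{\cN(\lambda)/n}\le c\epsilon\sqrt{\lambda^{-\kappa}/n}.
\]
Thus $\Xi\le c_3\epsilon\sqrt{\rho_n}/\delta$ with probability at least $1-\delta$.

Choose $\epsilon=c_4\sqrt{\rho_n}/\delta$ with $c_4$ large. By \eqref{eq:curv}, on this event $\check J(f^\circ+u)>\check J(f^\circ)$ whenever $\|u\|_\lambda=\epsilon$. Convexity of $\check J$ forces $\|\check f_{\lambda,n}-f^\circ\|_\lambda\le\epsilon$, and \eqref{eq:Jbound} completes the proof.\QEDA

\subsection{Proof of Theorem~\ref{thm:adapt}}\label{pf:adapt}

A union bound over $\cG$ would lose a factor that grows with $n$. The following maximal inequality avoids it.

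\begin{lemma}\label{lem:max}
$\E\max_{\lambda\in\cG}n\lambda^\kappa Z(\lambda)\le c$.
\end{lemma}

\begin{proof}
We have $\|\zeta_x\|\le c(1+|s_0(x)|)$. If $m=2$, then $\kappa=1$ and $n\lambda Z(\lambda)\le n\|\hat\zeta\|^2$, which has bounded expectation. So assume $m>2$. Put $y_a=(C+\lambda)^{-1/2}\zeta_{X_a}$, and split
\[
nZ(\lambda)=\frac1n\sum_a\|y_a\|^2\mathbf 1_{\{|s_0(X_a)|>1/h_\lambda\}}+\frac1n\sum_a\|y_a\|^2\mathbf 1_{\{|s_0(X_a)|\le1/h_\lambda\}}+\frac1n\sum_{a\ne b}\langle y_a,y_b\rangle .
\]
Call the three terms $Z_1(\lambda)$, $Z_2(\lambda)$ and $Z_3(\lambda)$.

By \eqref{eq:h}, $\lambda^\kappa Z_1(\lambda)\le\frac cn\sum_a|s_0(X_a)|^{2\nu}$. The right side does not depend on $\lambda$ and has bounded expectation.

The summands of $Z_2$ are at most $c/(\lambda h_\lambda^2)$ and have mean at most $c\lambda^{-\kappa}$. Hence $\E\lambda^\kappa Z_2(\lambda)\le c$ and
\[
\operatorname{Var}\bigl(\lambda^\kappa Z_2(\lambda)\bigr)\le\frac{c\lambda^{\kappa-1}}{nh_\lambda^2}=\frac{c\lambda^{\gamma-1}}n\le\frac c{n\lambda}.
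\]
These variances have a bounded sum over $\cG$.

For $Z_3$, let $\Sigma=\E\,y_1\otimes y_1$. Apply \eqref{eq:interp} with $h=\lambda^{1/(2\nu)}$ to the functionals $B=\langle(C+\lambda)^{-1/2}u,\cdot\rangle$ with $\|u\|=1$. This gives $\|\Sigma\|\le c\lambda^{-1/\nu}$. Since the $y_a$ are centred and independent,
\[
\E\bigl(\lambda^\kappa Z_3(\lambda)\bigr)^2\le2\lambda^{2\kappa}\|\Sigma\|_{HS}^2\le2\lambda^{2\kappa}\|\Sigma\|\,\cV(\lambda)\le c\lambda^{\kappa-1/\nu}=c\lambda^{\gamma(1-1/\nu)}.
\]
The exponent is positive, so these terms also have a bounded sum over $\cG$. To conclude, bound the maxima of the centred terms by the square roots of their sums of squares.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:adapt}.} Put $\psi(\lambda)=\lambda^{-\kappa}/n$, which is decreasing. Choose $\bar\lambda\in\cG$ with $\lambda_n/2<\bar\lambda\le\lambda_n$, and let $f^\circ$ and $Y$ be as in Lemma~\ref{lem:decomp}. Both $\bar\lambda^{2\beta+1}$ and $1/n$ are at most $\psi(\bar\lambda)$, and $\psi(\bar\lambda)\le2\rho_n$. By Lemmas~\ref{lem:decomp} and~\ref{lem:max} and Markov's inequality, with probability at least $1-\delta-1/n$ the event $\cE$ occurs and
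\[
\|f_{\lambda,n}-f^\circ\|_{\lambda,n}^2\le c_1\psi(\lambda)/\delta\qquad\text{for all }\lambda\in\cG\text{ with }\lambda\le\bar\lambda .
\]
Take $c_0=4c_1$. The norms $\|\cdot\|_{\lambda,n}$ increase with $\lambda$. So on this event, for $\lambda'\in\cG$ with $\lambda'\le\bar\lambda$,
\[
\|f_{\bar\lambda,n}-f_{\lambda',n}\|_{\lambda',n}\le\|f_{\bar\lambda,n}-f^\circ\|_{\bar\lambda,n}+\|f_{\lambda',n}-f^\circ\|_{\lambda',n}\le\sqrt{\tau\psi(\lambda')}.
\]
Hence $\hat\lambda\ge\bar\lambda$. The definition of $\hat\lambda$, used with $\lambda'=\bar\lambda$, then gives $\|f_{\hat\lambda,n}-f^\circ\|_{\bar\lambda,n}\le2\sqrt{\tau\psi(\bar\lambda)}$. On $\cE$ it follows that $\|f_{\hat\lambda,n}-f^\circ\|_{\bar\lambda}^2\le16\tau\rho_n$. This gives both claims, using \eqref{eq:approx} when $\beta<0$.\QEDA

\appendix
\section{Appendix: Technical Results}

We first recall two standard facts. Part (i) combines the L\"owner--Heinz inequality with the factorization lemma of Douglas (1966). Part (ii) is stated as a lemma in Sriperumbudur et al.\ (2017, Section 8).

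\begin{appxlem}\label{lem:op}
(i) If $B_1$ and $B_2$ are bounded operators with $0\le B_1\le2B_2$, and $0\le\beta\le\frac12$, then $B_1^\beta=B_2^\beta D$ for some $D$ with $\|D\|\le2^\beta$.

\noindent(ii) If $B_1$ and $B_2$ are self-adjoint Hilbert--Schmidt operators with spectra in $[0,K]$, and $\varphi$ is $L$-Lipschitz on $[0,K]$, then $\|\varphi(B_1)-\varphi(B_2)\|_{HS}\le L\|B_1-B_2\|_{HS}$.
\end{appxlem}

\begin{appxlem}\label{lem:conc}
Suppose \textbf{\emph{(A)}} holds, $n\ge2$ and $\ul\le1$. With probability at least $1-1/n$, we have $C+\lambda\le2(\hat C+\lambda)$ for all $\lambda\ge\ul$.
\end{appxlem}

\begin{proof}
The claim is trivial if $\|C\|\le\ul$, so assume otherwise. Let $B=(C+\ul)^{-1/2}$ and $Y=B(C-\hat C)B$. It suffices to show that $Y\le\frac12$ with the stated probability.

We use Theorem 7.7.1 of Tropp (2015). If $Y$ is a sum of independent centred Hermitian matrices, each bounded above by $L$, and $\E Y^2\le W$, then for $t\ge\|W\|^{1/2}+L/3$,
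\[
\Prob\bigl(\lambda_{\max}(Y)\ge t\bigr)\le\frac{4\Tr W}{\|W\|}\exp\Bigl(-\frac{t^2/2}{\|W\|+Lt/3}\Bigr).
\]
We apply it to the compressions of $Y$ to the first $j$ vectors of an eigenbasis of $C$, starting with the leading one, and let $j\to\infty$. We may take $L=1/n$ and $W=\frac K{n\ul}BCB$. Then $\|W\|$ and $L$ are both at most $1/(20\log n)$, and $\Tr W/\|W\|\le2K/\ul$. The value $t=\frac12$ is admissible, and the probability is at most $(8K/\ul)\,n^{-2}\le1/n$.
\end{proof}

\begin{appxlem}\label{lem:pert}
Suppose \textbf{\emph{(A)}} holds, and let $f,g\in\cH$ satisfy $\|f\|_\infty,\|g\|_\infty\le M$. With constants depending only on $M$, $K$ and $\beta$,
\[
KL(p_f\Vert p_g)\le c\|V^{1/2}(f-g)\|^2,\qquad\|C_{p_f}^\beta-C_{p_g}^\beta\|\le c\|V^{1/2}(f-g)\|\quad(\beta>\tfrac12).
\]
\end{appxlem}

\begin{proof}
Let $u=f-g-\int(f-g)p_g$ and $\chi=\|p_f/p_g-1\|_{L^2(p_g)}$. Then $p_f/p_g=e^u/\int e^up_g$, where $\int e^up_g\ge1$ and $|e^u-1|\le c|u|$. Since $p_g\le cq_0$, it follows that
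\[
\chi\le c\|u\|_{L^2(p_g)}\le c\|V^{1/2}(f-g)\| .
\]
The first claim follows from $KL(p_f\Vert p_g)\le\chi^2$.

Put $\Delta=C_{p_f}-C_{p_g}=\int C_x(p_f-p_g)\,dx$. By Cauchy--Schwarz, $\|\Delta\|_{HS}\le K\chi$, and $\|\Delta w\|\le\sqrt K\chi\|C_{p_g}^{1/2}w\|$ for all $w\in\cH$. For $\beta\ge1$, the second claim follows from Lemma~\ref{lem:op}(ii). For $\frac12<\beta<1$, we use the representation
\[
C_{p_f}^\beta-C_{p_g}^\beta=\frac{\sin\pi\beta}\pi\int_0^\infty t^\beta(C_{p_f}+t)^{-1}\Delta(C_{p_g}+t)^{-1}\,dt .
\]
The integrand has norm at most $c\chi\,t^{\beta-1}\min\{t^{-1/2},t^{-1}\}$, which is integrable on $(0,\infty)$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

F.~Bauer, S.~Pereverzev, and L.~Rosasco. On regularization algorithms in learning theory. \emph{J. Complexity}, 23:52--72, 2007.

M.~S. Birman and M.~Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR-Sbornik}, 2:295--317, 1967.

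G.~Blanchard, P.~Math\'e, and N.~M\"ucke. Lepskii principle in supervised learning. arXiv:1905.10764, 2019.

G.~Blanchard and N.~M\"ucke. Optimal rates for regularization of statistical inverse learning problems. \emph{Found. Comput. Math.}, 18:971--1013, 2018.

T.~Bonis, T.~M. Pham Ngoc, and V.~C. Tran. Optimal score function estimation via derivative constraints. arXiv:2606.19084, 2026.

S.~Canu and A.~Smola. Kernel methods and the exponential family. \emph{Neurocomputing}, 69:714--720, 2006.

A.~Caponnetto and E.~De Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.}, 7:331--368, 2007.

E.~Dolera, S.~Favaro, and M.~Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130, 2026.

R.~G. Douglas. On majorization, factorization, and range inclusion of operators on Hilbert space. \emph{Proc. Amer. Math. Soc.}, 17:413--415, 1966.

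S.~Fischer and I.~Steinwart. Sobolev norm learning rates for regularized least-squares algorithms. \emph{J. Mach. Learn. Res.}, 21(205), 2020.

K.~Fukumizu. Exponential manifold by reproducing kernel Hilbert spaces. In \emph{Algebraic and Geometric Methods in Statistics}. Cambridge University Press, 2009.

P.~J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 35:73--101, 1964.

A.~Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.}, 6:695--709, 2005.

F.~Koehler, A.~Heckett, and A.~Risteski. Statistical efficiency of score matching: The view from isoperimetry. In \emph{ICLR}, 2023.

O.~V. Lepskii. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35:454--466, 1991.

A.~Maurer. A vector-contraction inequality for Rademacher complexities. In \emph{Algorithmic Learning Theory}, 2016.

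N.~M\"ucke. Adaptivity for regularized kernel methods by Lepskii's principle. arXiv:1804.05433, 2018.

C.~E. Rasmussen and C.~K.~I. Williams. \emph{Gaussian Processes for Machine Learning}. MIT Press, 2006.

B.~Sriperumbudur, K.~Fukumizu, A.~Gretton, A.~Hyv\"arinen, and R.~Kumar. Density estimation in infinite dimensional exponential families. \emph{J. Mach. Learn. Res.}, 18(57):1--59, 2017. arXiv:1312.3516.

D.~J. Sutherland, H.~Strathmann, M.~Arbel, and A.~Gretton. Efficient and principled score estimation with Nystr\"om kernel exponential families. In \emph{AISTATS}, 2018.

J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8:1--230, 2015.

A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

A.~Wibisono, Y.~Wu, and K.~Y. Yang. Optimal score estimation via empirical Bayes smoothing. In \emph{COLT}, 2024.

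K.~Yakovlev, A.~Markovich, and N.~Puchkin. Implicit score matching meets denoising score matching: improved rates of convergence and log-density Hessian estimation. arXiv:2512.24378, 2026.

D.~Yuan, Z.~Wang, and Z.~Huang. Generative modeling via nonparametric kernel score matching. arXiv:2612.11087, 2026.

Y.~Zhou, J.~Shi, and J.~Zhu. Nonparametric score estimators. In \emph{ICML}, 2020.

\endgroup
\end{document}
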